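\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Global dynamics of the tachyon field with asymptotically inverse square potentials in loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The global dynamics of a tachyon field and a mixture of barotropic fluids is studied in effective loop quantum cosmology. Every solution is shown to bounce exactly once, after which the field is either trapped at a critical level of its potential or runs to infinity. If $\phi^2V(\phi)$ has a finite positive limit, every runaway solution converges to the tracker or to the tachyon dominated solution. The result includes the bifurcation between the two, and needs neither a monotonic potential nor any asymptotic condition on its derivatives. In addition, an exactly monotone quantity is found for all potentials with $V\geq\beta\phi^{-2}$. It gives a sharp lower bound on the expansion, and in the classical theory it proves the isotropization of Bianchi I--VIII universes for $\beta>2/\sqrt3$, a threshold that cannot be lowered. For the inverse square potential with radiation, explicit data at the bounce are shown to lead through radiation and matter eras to an eternal or a transient acceleration.
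\end{abstract}
\maketitle

\section{Introduction}

The tachyon field \cite{Sen} has an equation of state between those of vacuum energy and dust, and has therefore been considered as a source of dark energy and of dark matter \cite{Pad,PadRC}. The potential $V=\beta\phi^{-2}$ has a special place, because it supports power-law expansion \cite{Pad,Feinstein}. Aguirregabiria and Lazkoz \cite{AL} added a barotropic fluid and found two linearly stable fixed points, a tracker and a tachyon dominated solution. Other potentials have mostly been treated through the slope $-V'/V^{3/2}$, which is assumed to have a limit or to obey a closed equation \cite{Cope,Quiros,Fang}. Kang, Vanchurin and Winitzki \cite{KVW} went further in a general study of $k$-essence. For monotonic potentials and a field assumed to grow without bound, they identified $\phi^2V\to\mathrm{const}>0$ as the condition for stable solutions of these two types to exist. These stability results are local. Rendall \cite{Rendall} obtained global results for tachyon potentials with a positive lower bound, and left open the isotropization of the power-law solutions of $\phi^{-2}$ Lagrangians. For canonical fields with exponential potentials, global results are available \cite{KM,ALU,STT}.

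We work in loop quantum cosmology (LQC), where the big bang is replaced by a bounce at a critical density $\rho_c$ \cite{AS}. We use the effective equations with the holonomy correction, and take them as the definition of the model.

Tachyon matter was introduced in LQC by A. A. Sen \cite{AASen}, and its inflationary phase was studied in Refs.~\cite{Xiong,XHHZ}. Huang, Xiao and Zhu \cite{HXZ} considered $V=\beta\phi^{-2}$ with one fluid. They found that the two classical attractors remain linearly stable, and illustrated their basins with orbits started at $\rho=0.01\rho_c$. They also argued qualitatively for a sequence of radiation, matter and dark energy eras, leaving its connection with the earlier evolution open. In this paper we follow all solutions from the infinite past to the infinite future. We prove that the two attractors attract every runaway solution, for any finite mixture of fluids and any potential with $\phi^2V\to\beta$. For the potential of Ref.~\cite{HXZ} this means every solution. We also show that the inverse square potential gives the slowest expansion among all potentials above it, which answers the isotropization question of Ref.~\cite{Rendall} for the tachyon. Finally, we derive the sequence of eras from data at the bounce.

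The paper is arranged in five sections. Section \ref{Sec.2} gives the basic equations and the monotone quantity. The fluids are added in Sec.~\ref{Sec.3}, where the bounce and the convergence are proved. Section \ref{Sec.4} collects the late time states and their consequences, and Sec.~\ref{Sec.5} concludes.

\section{Tachyon Field in Loop Quantum Cosmology}\label{Sec.2}

In units with $8\pi G=1$, a flat Friedmann-Robertson-Walker (FRW) universe obeys \cite{AS}
\begin{equation}
H^2=\frac{\rho}{3}(1-z),\qquad \dot H=-\frac{\rho+p}{2}(1-2z), \label{Fried}
\end{equation}
together with $\dot\rho=-3H(\rho+p)$, where $z\equiv\rho/\rho_c$. With $x\equiv\dot\phi\in(-1,1)$, the tachyon has
\begin{equation}
\rho_\phi=\frac{V}{\sqrt{1-x^2}},\qquad p_\phi=(x^2-1)\rho_\phi ,
\end{equation}
and evolves according to
\begin{equation}
\dot x=-(1-x^2)\left(\frac{V'}{V}+3Hx\right),\quad \dot\rho_\phi=-3Hx^2\rho_\phi . \label{KG}
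\end{equation}
Throughout the paper $V$ is a positive $C^2$ function on $(0,\infty)$, with $V\to\infty$ as $\phi\to0$ and $V\to0$ as $\phi\to\infty$. It need not be monotonic. We write $\Omega\equiv\rho_\phi/\rho$, and use $N=\ln a^3$ as the time variable when $H>0$. The letter $C$ denotes positive constants that may depend on the solution.

For a number $\beta>0$ and for $0<\mu<1$, we define
\begin{equation}
\alpha^2\equiv\frac{4}{3\beta},\qquad \Omega_\mu\equiv\frac{\mu}{\alpha^2\sqrt{1-\mu}} .
\end{equation}
The function $\Omega_\mu$ increases with $\mu$, and equals one when $\mu$ takes the value
\begin{equation}
\gamma_\phi\equiv\frac{\alpha^2}{2}\left(\sqrt{\alpha^4+4}-\alpha^2\right).
\end{equation}
This is the quantity called $\alpha^2y_1^2$ in Ref.~\cite{HXZ}. It decreases from 1 to 0 as $\beta$ runs from 0 to $\infty$, and $\gamma_\phi<2/3$ is equivalent to $\beta>2/\sqrt3$. The classical power-law solution for $V=\beta\phi^{-2}$ has $x^2=\gamma_\phi$ and $a\propto t^{2/(3\gamma_\phi)}$.

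To treat a general potential we avoid $V'$ altogether, and use only the second of Eqs.~(\ref{KG}). Let
\begin{equation}
Y\equiv\frac{\beta}{\phi^2\rho_\phi},\qquad u\equiv\frac{2}{3H\phi},\qquad b\equiv\frac{\phi^2V}{\beta}.
\end{equation}
Then $\sqrt{1-x^2}=bY$, $d\ln\phi/dN=xu/2$, and
\begin{equation}
\frac{d\ln Y}{dN}=x^2-xu,\qquad u^2=\alpha^2Y\frac{\rho_\phi}{3H^2}. \label{Yeq}
\end{equation}
Now consider the quantity
\begin{equation}
M_\mu\equiv a^{3\mu}\rho_\phi\,\min\left\{1,\frac{Y^2}{1-\mu}\right\}
\end{equation}
on an interval where $H>0$ and $V\geq\beta\phi^{-2}$, so that $b\geq1$. Where $Y^2\geq1-\mu$ we have $x^2\leq\mu$, and the first branch of the minimum has logarithmic derivative $\mu-x^2\geq0$. Where $Y^2\leq1-\mu$, the second branch has logarithmic derivative
\begin{equation}
\mu+x^2-2xu=\frac{(\mu-xu)^2}{\mu}+x^2\left(1-\frac{u^2}{\mu}\right),
\end{equation}
and Eq.~(\ref{Yeq}) gives $u^2/\mu\leq\rho_\phi/(3H^2\Omega_\mu)$. The minimum of two $C^1$ functions is locally Lipschitz, and almost everywhere its derivative is that of a branch attaining it. Therefore
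\begin{equation}
\frac{d\ln M_\mu}{dN}\geq-x^2\max\left\{0,\frac{\rho_\phi}{3H^2\Omega_\mu}-1\right\} \label{mono}
\end{equation}
almost everywhere. Note that the Friedmann equation has not been used so far.

Take $\mu=\gamma_\phi$, and allow any other conserved matter with $\rho_m\geq0$ and $\rho_m+p_m\geq0$. By Eq.~(\ref{Fried}) and $(1-\Omega)(1-z)\geq0$,
\begin{equation}
\frac{\rho_\phi}{3H^2}-1=\frac{\Omega}{1-z}-1\leq\frac{\Omega z}{1-z}.
\end{equation}
On the other hand, energy conservation gives
\begin{equation}
\frac{d\ln(1-z)}{dN}=\frac{\rho+p}{\rho_c(1-z)}\geq\frac{x^2\Omega z}{1-z}.
\end{equation}
The factor $1-z$ thus makes up for the largest decrease that Eq.~(\ref{mono}) allows, and we arrive at the following.

\medskip\noindent\textbf{Result 1.} \emph{On any interval of expansion during which $V\geq\beta\phi^{-2}$, the quantity}
\begin{equation}
\left(1-\frac{\rho}{\rho_c}\right)a^{3\gamma_\phi}\rho_\phi\,
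\min\left\{1,\frac{\beta^2}{(1-\gamma_\phi)\phi^4\rho_\phi^2}\right\}
\end{equation}
\emph{is nondecreasing.}\medskip

This holds at all densities, including the superinflationary phase just after the bounce. In the classical limit the quantity is constant on the power-law solution.

\section{With Barotropic Fluids}\label{Sec.3}

We now specify the other matter as a finite mixture of noninteracting fluids,
\begin{equation}
\rho_m=\sum_i m_i\,a^{-3\gamma_i},\qquad m_i>0,\quad \gamma_i>0 ,
\end{equation}
and set $\gamma\equiv\min_i\gamma_i$. The mean index $\gamma_m\equiv1+p_m/\rho_m$ satisfies $\gamma_m\geq\gamma$, and $\gamma_m-\gamma$ decays at least as a power of $a$. The total index is
\begin{equation}
\gamma_{\rm eff}\equiv1+p/\rho=\Omega x^2+(1-\Omega)\gamma_m .
\end{equation}

To pass through $H=0$ we use the usual holonomy angle $\theta\in(0,\pi)$, for which $z=\sin^2\theta$ and
\begin{equation}
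H=\sqrt{\frac{\rho_c}{3}}\sin\theta\cos\theta,\qquad
\dot\theta=-\sqrt{\frac{3}{4\rho_c}}\,(\rho+p). \label{theta}
\end{equation}
The system for $(a,\phi,x,\theta)$ is regular, and is invariant under $(t,x,\theta)\to(-t,-x,\pi-\theta)$. Since $H$ is bounded, $a$ and $\rho_m$ have positive upper and lower bounds on any finite time interval, so $\theta$ stays away from $0$ and $\pi$. The inequalities $|x|<1$ and $V\leq\rho_c$ keep $\phi$ in a compact subset of $(0,\infty)$ on such an interval, and $1-x^2\geq V^2/\rho_c^2$. Hence every solution exists for all $t$.

The angle decreases strictly, because $\rho+p\geq\gamma\rho_m$. If $\theta\geq\pi/2$ held for all late times, $a$ would not increase, $\rho_m$ would be bounded below, and Eq.~(\ref{theta}) would drive $\theta$ to $-\infty$. This is impossible. Together with the time reversed argument, it shows that $\theta$ crosses $\pi/2$ exactly once. We place this bounce at $t=0$. The same reasoning shows that $a\to\infty$ afterwards. Thus $\rho_m\to0$, while $\rho_\phi$ decreases to a limit $\rho_\infty<\rho_c$.

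Suppose first that $\rho_\infty>0$. Then $H$ has a positive limit, and Eq.~(\ref{KG}) gives $\int^\infty x^2dt<\infty$. For all sufficiently large $\phi$ we have $V<\rho_\infty/2$, and hence $x^2>3/4$. The field spends only a finite time in that region, so it is bounded. It follows that $\dot x$ and $\ddot x$ are bounded. Square integrability then gives $x\to0$, the bound on $\ddot x$ gives $\dot x\to0$, and Eq.~(\ref{KG}) gives $V'(\phi)\to0$. We call such a solution \emph{trapped}.

If instead $\rho_\infty=0$, then $V(\phi)\to0$ and $\phi\to\infty$. We call this a \emph{runaway} solution. Suppose that it has $x=0$ at some time $t_1>0$, with field value $\phi_1$, so that $\rho_\phi(t_1)=V(\phi_1)$. If $V'(\phi_1)=0$, the field stays at $\phi_1$ by uniqueness. If $V'(\phi_1)>0$, it moves to smaller values and loses energy, so it can never pass $\phi_1$ again. Both cases contradict $\phi\to\infty$. Therefore $\dot x>0$ at every zero of $x$ after the bounce, and there is at most one such zero. In summary:

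\medskip\noindent\textbf{Result 2.} \emph{Every solution exists for all $t$ and bounces exactly once. As $t\to\infty$, it is either trapped, with $\dot\phi\to0$, $V'(\phi)\to0$ and $H\to H_\infty>0$, or runaway, with $\phi\to\infty$, $\rho\to0$ and eventually $\dot\phi>0$. If $V'$ has no zero, all solutions are runaway. The time reversed alternatives hold as $t\to-\infty$.}\medskip

For the rest of this section we assume that $\phi^2V\to\beta\in(0,\infty)$, and consider a runaway solution. Then $b\to1$, $z\to0$ and $\gamma_m\to\gamma$, and at late times
\begin{equation}
\left\{
\begin{array}{l}
d\ln Y/dN=x(x-u),\\[3pt]
d\Omega/dN=\Omega(1-\Omega)(\gamma_m-x^2),
\end{array}\right. \label{system}
\end{equation}
where
\begin{equation}
x=\sqrt{1-b^2Y^2}>0,\qquad u=\alpha\sqrt{\frac{Y\Omega}{1-z}} . \label{xu}
\end{equation}
The system is not Lipschitz at $x=0$, and it has fixed points on the boundaries $Y=0$ and $\Omega=0$. Before taking a limit, we must therefore show that the solution keeps away from these three sets. We start late enough that $1/2\leq b\leq2$ and $z\leq3/4$.

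(i) By Eq.~(\ref{xu}), $u\leq2\alpha\sqrt Y$ and $x^2\geq1-4Y^2$. So $x>u$, and $Y$ increases, whenever $Y$ is below a fixed small number. Hence $Y\geq Y_0>0$.

(ii) Choose $0<\mu<\min\{\gamma,1\}$. Since $b\geq1/2$, Eq.~(\ref{mono}) applies with $\beta/2$ in place of $\beta$. We mark the corresponding quantities with a tilde, and define
\begin{equation}
Q\equiv\frac{\tilde M_\mu}{a^{3\mu}\rho_m}=\frac{\rho_\phi}{\rho_m}\min\left\{1,\frac{Y^2}{4(1-\mu)}\right\}.
\end{equation}
By (i), $\kappa\rho_\phi/\rho_m\leq Q\leq\rho_\phi/\rho_m$ for some $\kappa>0$. Whenever $Q\leq\kappa\tilde\Omega_\mu/4$, we have
$\rho_\phi/(3H^2)\leq4\rho_\phi/\rho_m\leq\tilde\Omega_\mu$. Equation (\ref{mono}) then gives $d\ln Q/dN\geq\gamma_m-\mu>0$ almost everywhere in this region. So $Q$ has a positive lower bound, and $\Omega\geq\Omega_0>0$.

(iii) By (i) and (ii), $u\geq u_0>0$. Choose $Y_1<1$ with $1-Y_1^2<u_0^2/4$. Since $b\to1$, at late times $Y\geq Y_1$ implies $x\leq u/2$, and so
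\begin{equation}
\frac{d\ln Y}{dN}\leq-\frac{xu}{2}=-\frac{d\ln\phi}{dN}<0 .
\end{equation}
As $\phi\to\infty$, the variable $Y$ must fall below $Y_1$, and it cannot return.

Thus $X\equiv\sqrt{1-Y^2}$ eventually stays in a compact subinterval of $(0,1)$, and $x-X\to0$. Equations (\ref{system}) become
\begin{equation}
\left\{
\begin{array}{l}
dX/dN=(1-X^2)^{5/4}\left[\alpha\sqrt\Omega-h(X)\right]+o(1),\\[3pt]
d\Omega/dN=\Omega(1-\Omega)\left[\gamma-X^2+o(1)\right],
\end{array}\right. \label{limit}
\end{equation}
where $h(X)\equiv X(1-X^2)^{-1/4}$ satisfies $dh/dX\geq1$.

Without the $o(1)$ terms this is a damped oscillator in $\ln(\rho_\phi/\rho_m)$, which suggests an energy function. We define
\begin{equation}
g\equiv\min\{\gamma,\gamma_\phi\},\quad X_*\equiv\sqrt g,\quad \Omega_*\equiv\Omega_g\leq1 ,
\end{equation}
so that $h_*\equiv h(X_*)=\alpha\sqrt{\Omega_*}$. With $D\equiv X-X_*$ and $k(\Omega)\equiv\alpha(\sqrt\Omega-\sqrt{\Omega_*})$, let
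\begin{equation}
G=\int_{X_*}^{X}\frac{(s^2-g)\,ds}{(1-s^2)^{5/4}},\qquad
K=\int_{\Omega_*}^{\Omega}\frac{k(s)\,ds}{s(1-s)} .
\end{equation}
The second integral converges also when $\Omega_*=1$, because $k$ then has a simple zero at $s=1$. Comparing derivatives on each side of $X_*$ and $\Omega_*$, we find
\begin{equation}
G\geq X_*D^2/2,\qquad K\geq k^2/\alpha . \label{pos}
\end{equation}
Along the solution,
\begin{eqnarray}
dG/dN&=&(X^2-g)\left[k-(h-h_*)\right]+o(1),\nonumber\\
dK/dN&=&-(X^2-g)k+(\gamma-g)k+o(1).
\end{eqnarray}
The mixed terms cancel in the sum. Moreover, $\gamma>g$ occurs only if $\Omega_*=1$, and then $k\leq0$. Therefore
\begin{equation}
\frac{d(G+K)}{dN}\leq-X_*D^2-(\gamma-g)|k|+o(1). \label{energy}
\end{equation}

When $\gamma=g$, the right hand side does not control $k$. We repair this in the standard way, with a cross term:
\begin{eqnarray}
\frac{d(Dk)}{dN}&=&(1-X^2)^{5/4}\left[k^2-k(h-h_*)\right]\nonumber\\
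&&+\frac{\alpha}{2}D\sqrt\Omega\,(1-\Omega)(\gamma-X^2)+o(1).\qquad
\end{eqnarray}
Here $|h-h_*|\leq C|D|$ and $\gamma-X^2=(\gamma-g)-D(X+X_*)$. If $\gamma>g$, we also have $\alpha\sqrt\Omega(1-\Omega)/2\leq|k|$. Using Young's inequality on $k(h-h_*)$, we obtain constants $c_1,c_2>0$ such that
\begin{equation}
\frac{d(Dk)}{dN}\geq c_1k^2-c_2D^2-(\gamma-g)|k|+o(1).
\end{equation}
Let $L\equiv G+K-\epsilon Dk$ with $\epsilon>0$ small. By Eq.~(\ref{pos}), $L\geq(G+K)/2$, and by Eq.~(\ref{energy}),
\begin{equation}
\frac{dL}{dN}\leq-c_3\left(D^2+k^2\right)+o(1),\qquad c_3>0. \label{strict}
\end{equation}
The function $L$ is continuous at $(X_*,\Omega_*)$ and vanishes there. So for each $\eta>0$, the quantity $D^2+k^2$ has a positive lower bound on the set $L\geq\eta$. At late times $L$ therefore decreases at a definite rate whenever $L\geq\eta$, and it eventually stays below $\eta$. Hence $L\to0$, which proves
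\begin{equation}
x^2\to g,\qquad \Omega\to\Omega_* . \label{conv}
\end{equation}
The argument also covers an expanding runaway solution with no fluid. In that case $\Omega\equiv1$, $g=\gamma_\phi$ and $k\equiv0$, and step (ii) is not needed.

Runaway solutions exist even if $V$ has arbitrarily remote minima. Near $(X_*,\Omega_*)$, the $o(1)$ terms are uniformly small once $\phi$ and $a$ are large, because $z=\beta/(\rho_c\phi^2Y\Omega)$. By Eq.~(\ref{strict}), a small sublevel set of $L$ with $x>0$ is then forward invariant, and $x$ has a positive lower bound in it. Data in this set are obtained by taking $a$ large and solving for $\rho_\phi$ and $\phi$ from the chosen values of $\Omega<1$ and $Y$.

\section{Late Time Evolution}\label{Sec.4}

Equation (\ref{conv}) gives $\gamma_{\rm eff}\to g$, since $\Omega_*<1$ only when $g=\gamma$. The expansion law follows from
\begin{equation}
\frac{d}{dt}\frac1H=\frac32\,\gamma_{\rm eff}\,\frac{1-2z}{1-z}. \label{invH}
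\end{equation}
We can now state the main result.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that $\phi^2V\to\beta\in(0,\infty)$, and let $g=\min\{\gamma,\gamma_\phi\}$. Then runaway solutions exist, and every one of them satisfies}
\begin{equation}
\dot\phi\to\sqrt g,\quad \Omega\to\frac{3\beta g}{4\sqrt{1-g}},\quad Ht\to\frac{2}{3g}. \label{main}
\end{equation}
\emph{Every other solution is trapped. If $V'$ has no zero, Eq.~(\ref{main}) holds for all solutions.}\medskip

The hypothesis on $V$ cannot be weakened. This converse is due to Ref.~\cite{KVW} in the classical theory, and we check it for the present model. Suppose that one solution has $x\to\sqrt\mu\in(0,1)$ and $\Omega\to\Omega_\infty>0$. It is a runaway solution. If $\Omega_\infty<1$, then $\ln(\rho_\phi/\rho_m)$ converges while its $N$ derivative tends to $\gamma-\mu$, so $\mu=\gamma$. In either case $\gamma_{\rm eff}\to\mu$ and $Ht\to2/(3\mu)$, and therefore
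\begin{equation}
\phi^2V=\phi^2\rho\,\Omega\sqrt{1-x^2}\to\frac{4\Omega_\infty\sqrt{1-\mu}}{3\mu}.
\end{equation}
Thus a single solution of either type forces all runaway solutions to have the same limit.

As an example, Result 3 applies to
\begin{equation}
V=\frac{\beta}{\phi^2}\left[1+\frac{\sin(\phi^2)}{1+\phi}\right],
\end{equation}
which has infinitely many minima and an unbounded slope $-V'/V^{3/2}$. The late time states are listed in Table \ref{Table1}, together with the cases $\phi^2V\to\infty$ and $\phi^2V\to0$ derived below.

\begin{table*}[tbp]
\caption{Late time limits of runaway solutions. Each row holds for every runaway solution.}
\label{Table1}
\begin{tabular}{ccccc}
\hline\hline
$\lim\phi^2V$ & Fluid & $\dot\phi^2$ & $\Omega$ & $\ln a/\ln t$\\ \hline
$\beta\in(0,\infty)$ & $\gamma<\gamma_\phi$ & $\gamma$ & $\gamma/(\alpha^2\sqrt{1-\gamma})$ & $2/(3\gamma)$\\
$\beta\in(0,\infty)$ & $\gamma\geq\gamma_\phi$ & $\gamma_\phi$ & $1$ & $2/(3\gamma_\phi)$\\
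$\infty$ & any $\gamma$ & $0$ on average over $N$ & $1$ & $\infty$\\
$0$ & $\gamma>1$ & $1$ & $1$ & $2/3$\\
$0$ & $\gamma=1$ & $1$ & $1$ if $\int^\infty\phi^3V^2d\phi=\infty$, otherwise in $(0,1)$ & $2/3$\\
\hline\hline
\end{tabular}
\end{table*}

\subsection{Tracker solutions}

For $\gamma<\gamma_\phi$ the field ends up scaling with the most slowly diluting fluid, whatever its state at the bounce, provided that it is not trapped. For $V=\beta\phi^{-2}$ there are no exceptional solutions. In particular, the saddle points found in Ref.~\cite{HXZ} attract no solution with $\rho_\phi>0$ and $\rho_m>0$. At $\gamma=\gamma_\phi$ the tracker merges with the tachyon dominated solution and the linearization has a zero eigenvalue. Result 3 shows that the merged point is still a global attractor.

The approach to the tracker can be oscillatory. Without its $o(1)$ terms, Eq.~(\ref{limit}) has a linearization with trace $-(1-\gamma/2)$ and determinant $\gamma(1-\gamma)(1-\Omega_*)$. For $\gamma=1/2$ and $\alpha^2=2$, the discriminant is $9/16-1+1/(2\sqrt2)<0$. So the tracker can be a focus, as in Ref.~\cite{AL}, and is not always a node as stated in Ref.~\cite{HXZ}.

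\subsection{Tachyon dominated solutions}

Tachyon domination does not require $\phi^2V$ to converge. Suppose only that $V\geq\beta\phi^{-2}$ for large $\phi$. Then every solution satisfies, at late times,
\begin{equation}
\rho_\phi\geq Ca^{-3\gamma_\phi},\qquad a\geq Ct^{2/(3g)} . \label{bound}
\end{equation}
The first inequality is trivial for trapped solutions, and follows from Result 1 for runaway ones. Together with $\rho_m\geq Ca^{-3\gamma}$ it gives $H\geq Ca^{-3g/2}$, which integrates to the second. By Result 3 the exponent is attained for $V=\beta\phi^{-2}$. No wells or cliffs placed above this potential can make the universe expand with a smaller power. Equation (\ref{bound}) also shows that $\Omega\to1$ whenever $\gamma>\gamma_\phi$.

If $\phi^2V\to\infty$, we may apply Eq.~(\ref{bound}) with $\gamma_\phi$ arbitrarily small. It follows that $\Omega\to1$, $\ln a/\ln t\to\infty$ and $\ln\rho_\phi/N\to0$. By Eq.~(\ref{KG}), the last limit says that the average of $x^2$ over $N$ tends to zero.

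Next consider a runaway solution with $\phi^2V\to0$ and $\gamma\geq1$. In this case
\begin{equation}
\frac{d}{dN}\ln\frac{\rho_\phi}{\rho_m}=(\gamma_m-1)+\frac{V^2}{\rho_\phi^2}>0 , \label{dust}
\end{equation}
so $\Omega$ increases to a limit $\Omega_\infty>0$. At late times $x>0$, and
\begin{equation}
\frac{d\rho_\phi^{-1/2}}{d\phi}=\frac{3Hx}{2\sqrt{\rho_\phi}}\leq\frac{\sqrt3}{2\sqrt\Omega}\leq C .
\end{equation}
Hence $\sqrt{1-x^2}=V/\rho_\phi\leq C\phi^2V\to0$. If $\gamma>1$, Eq.~(\ref{dust}) gives $\Omega_\infty=1$. For all $\gamma\geq1$ we thus have $\gamma_{\rm eff}\to1$ and $Ht\to2/3$. If $\gamma=1$, the first term of Eq.~(\ref{dust}) is integrable, while $\phi^2\rho_\phi\to4\Omega_\infty/3$ and $dN/d\ln\phi\to2$. So $\Omega_\infty=1$ exactly when $\int^\infty\phi^3V^2d\phi$ diverges.

The remaining case, $\phi^2V\to0$ with $\gamma<1$, depends on finer properties of $V$, and we do not classify it. For instance, $V\propto\phi^{-n}$ with $2<n<2/\gamma$ admits a subdominant field with $x^2\to n\gamma/2$ \cite{KVW}.

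\subsection{Anisotropy and curvature}

Since Eq.~(\ref{mono}) does not use the Friedmann equation, it also applies to homogeneous anisotropic universes, with $a$ the mean scale factor. In this subsection we use the classical Einstein equations. We consider Bianchi types I--VIII, containing the tachyon and separately conserved matter that obeys the dominant and strong energy conditions. The Hamiltonian constraint reads
\begin{equation}
Z\equiv3H^2-\rho_\phi=\rho_m+\sigma^2-R/2 ,
\end{equation}
where $\sigma^2=\sigma_{ab}\sigma^{ab}/2$ is the shear and $R\leq0$ is the spatial scalar curvature. All three terms are nonnegative, so an initially positive $H$ stays positive. As in Refs.~\cite{Wald,Rendall}, the Raychaudhuri equation gives
\begin{equation}
\dot Z=-2HZ-4H\sigma^2-H(\rho_m+3p_m)\leq-2HZ ,
\end{equation}
where $p_m$ is the mean pressure. Thus $Z\leq Ca^{-2}$.

What is needed in addition is a lower bound on $\rho_\phi$. Let $V\geq\beta\phi^{-2}$ for large $\phi$. Either $\rho_\phi$ has a positive limit, or $\phi\to\infty$. In the second case $M_{\gamma_\phi}$ is eventually nondecreasing, by Eq.~(\ref{mono}) and $\rho_\phi\leq3H^2$. In both cases $3H^2\geq\rho_\phi\geq Ca^{-3\gamma_\phi}$, so $a\to\infty$ for a solution that exists for all future times, and
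\begin{equation}
Z/H^2\leq Ca^{3\gamma_\phi-2}. \label{nohair}
\end{equation}
If $Z/H^2\to0$, $\phi\to\infty$ and $\phi^2V\to\beta$, the argument of Sec.~\ref{Sec.3} applies with $\Omega\equiv1$ and with $3H^2/\rho_\phi\to1$ in place of $1-z$. It gives $x^2\to\gamma_\phi$, and then $d\rho_\phi^{-1/2}/dt\to\sqrt3\gamma_\phi/2$. We have proved the following.

\medskip\noindent\textbf{Result 4.} \emph{Let $\liminf_{\phi\to\infty}\phi^2V>2/\sqrt3$. In every such Bianchi I--VIII solution that is initially expanding and exists for all future times, $\sigma^2/H^2$, $R/H^2$ and $\rho_m/H^2$ tend to zero. If also $\phi^2V\to\beta<\infty$ and $\phi\to\infty$, then $\dot\phi^2\to\gamma_\phi$ and $Ht\to2/(3\gamma_\phi)$.}\medskip

The constant $2/\sqrt3$ cannot be lowered. For $V=\beta\phi^{-2}$ with $\beta<2/\sqrt3$, the open FRW universe, which is of Bianchi type V, has the exact solution
\begin{equation}
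\phi=\sqrt{2/3}\;t,\qquad a=\left(1-\sqrt3\beta/2\right)^{-1/2}t ,
\end{equation}
on which $R/H^2$ is a nonzero constant.

\subsection{From the bounce to dark energy}

We return to LQC, and take $V=\beta\phi^{-2}$ with radiation as the only fluid. Now $Y=\sqrt{1-x^2}$. The tachyon may be split into a dust part $x^2\rho_\phi$ and a vacuum part $Y^2\rho_\phi$ \cite{PadRC}, and we look for the sequence of eras proposed in Ref.~\cite{HXZ}.

Set $a=1$ at the bounce, and label the data by the field value $\phi_B$ and by $q\equiv x\rho_\phi/\rho_c$ at that time. Then $\rho_\phi(0)^2=q^2\rho_c^2+\beta^2\phi_B^{-4}$. We fix $0<|q|<1$, and in this subsection $o(1)$ refers to the limit $\phi_B\to\infty$. The initial value of $Y$ is
\begin{equation}
Y_B=\frac{\beta\,[1+o(1)]}{|q|\rho_c\phi_B^2}.
\end{equation}
In terms of the time $d\tau=\sqrt{3\rho}\,dt$, which is regular at the bounce, we have $dN/d\tau=\cos\theta$ and
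\begin{equation}
\left\{
\begin{array}{l}
d\cos\theta/d\tau=\gamma_{\rm eff}(1-\cos^2\theta)/2,\\[3pt]
d\ln Y/d\tau=x^2\cos\theta-\alpha x\sqrt{Y\Omega}.
\end{array}\right. \label{tau}
\end{equation}
Fix $\delta>0$ so small that $\frac34(1-\delta^2)-\alpha\sqrt\delta\geq\frac12$. As long as $Y\leq\delta$, the velocity $x$ has the sign of $q$, and $\gamma_{\rm eff}\geq1/2$. Hence $\cos\theta\geq\tanh(\tau/4)$, which exceeds $3/4$ for $\tau\geq4$. For $\tau\leq4$, $Y$ changes by a bounded factor and remains $o(1)$. For $\tau\geq4$, we have $d\ln Y/d\tau\geq1/2$. So $Y$ reaches $\delta$ at some scale factor $a_\delta$, and up to that moment
\begin{equation}
\int\!\sqrt Y d\tau\leq4\sqrt\delta+o(1),\quad \int\! Y^2d\tau\leq\delta^2+o(1).
\end{equation}
We insert these bounds into $d\ln(a^3\rho_\phi)/d\tau=Y^2\cos\theta$ and into
$d\ln(Y/a^3)/d\tau=-Y^2\cos\theta-\alpha x\sqrt{Y\Omega}$. This gives
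\begin{eqnarray}
&&0\leq\ln\frac{a^3\rho_\phi}{|q|\rho_c}\leq\delta^2+o(1)\quad\mbox{for } 1\leq a\leq a_\delta,\qquad\label{era1}\\
&&\left|\ln\frac{\beta a_\delta^3}{\delta|q|\rho_c\phi_B^2}\right|\leq\delta^2+4\alpha\sqrt\delta+o(1).\label{era2}
\end{eqnarray}
The radiation density is $[1-|q|+o(1)]\rho_ca^{-4}$. Since $\delta$ can be taken arbitrarily small in Eq.~(\ref{era1}), for $|q|<1/2$ the two densities become equal at a scale factor that tends to $(1-|q|)/|q|$.

By Eqs.~(\ref{era1}) and (\ref{era2}), both $z$ and $1-\Omega$ are $o(1)$ at $a_\delta$, and both decrease afterwards. For $a\geq a_\delta$, the first of Eqs.~(\ref{KG}) is therefore a uniformly small perturbation of
\begin{equation}
\frac{dx}{dN}=(1-x^2)\left[\alpha(1-x^2)^{1/4}-x\right]\equiv F(x). \label{F}
\end{equation}
On $(-1,1)$, $F$ is positive below $\sqrt{\gamma_\phi}$ and negative above it. Thus any small interval around $\sqrt{\gamma_\phi}$ is forward invariant under a sufficiently small perturbation. Combined with continuous dependence on finite intervals, this shows that $x$, as a function of $\ln(a/a_\delta)^3\geq0$, converges uniformly to the solution of Eq.~(\ref{F}) starting from ${\rm sgn}(q)\sqrt{1-\delta^2}$. By Eq.~(\ref{invH}), $\ddot a/(aH^2)=1-3x^2/2+o(1)$ uniformly in the same range. Our choice of $\delta$ ensures $1-\delta^2>2/3$, and we obtain the following.

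\medskip\noindent\textbf{Result 5.} \emph{Fix $0<|q|<1/2$ and let $\phi_B$ be large. Radiation dominates from the bounce until $a=(1-|q|)/|q|+o(1)$. The tachyon then dominates, with $-\delta^2\leq p_\phi/\rho_\phi<0$ until the scale factor $a_\delta\propto\phi_B^{2/3}$ estimated in Eq.~(\ref{era2}). If $\beta>2/\sqrt3$, the universe finally accelerates forever. If $\beta<2/\sqrt3$, there is no acceleration after $a_\delta$ for $q>0$. For $q<0$ there is a transient acceleration, and as $\phi_B\to\infty$ its total number of e-folds tends to}
\begin{equation}
\frac13\int_{-\sqrt{2/3}}^{\sqrt{2/3}}\frac{dx}{(1-x^2)\left[\alpha(1-x^2)^{1/4}-x\right]} .
\end{equation}

The radiation era is long when $|q|$ is small, and the matter era is long when $\phi_B$ is large. In the limit $\phi_B\to\infty$, the subsequent history depends only on $\beta$ and on the sign of $q$.

\section{Conclusion}\label{Sec.5}

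Earlier work established the local stability of the tracker and tachyon dominated solutions, both in classical cosmology \cite{AL,KVW} and, for the exact inverse square potential, in LQC \cite{HXZ}. We have shown that they govern the global dynamics. Every solution bounces once, and unless the field is trapped at a critical level of the potential, its future is fixed by two numbers: the limit $\beta\in(0,\infty)$ of $\phi^2V$ and the smallest adiabatic index $\gamma$. No information on the slope of the potential is needed. A monotone quantity, exact in the presence of the holonomy correction, shows that the inverse square potential gives the slowest expansion among all potentials above it. In the classical theory the same quantity proves isotropization above the sharp threshold $\beta=2/\sqrt3$.

We have also connected the bounce to the radiation, matter and dark energy eras. This does not remove the fine tuning of the model, since the ends of the first two eras are set by the two data $q$ and $\phi_B$. All our results concern homogeneous solutions, and the anisotropic one is classical. The growth of perturbations, anisotropic loop models, and the case $\phi^2V\to0$ with $\gamma<1$ are left for future study.

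\end{document}
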